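\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}

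\title{The universal mirror to $(\bP^2,\Omega)$ as a holomorphic symplectic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keating and Ward attach to $(\bP^2,\Omega)$ a surface $U_\univ$ and a Weinstein manifold $M_\univ$, both of infinite type. They prove that the two are homologically mirror, compatibly with a discrete group of birational maps. We give a simpler proof. First, we show that $M_\univ$ is $U_\univ$ itself, with the form $\im\Omega$. The group therefore acts on it directly, and there are no relations to check. Second, we deduce equivariant mirror symmetry from the case of one blow-up, by descent and rigidity.
\end{abstract}

\maketitle

\section{Introduction}

Equip $\bP^2$ with the volume form $\Omega=d\log x\wedge d\log y$. Let $G=\Bir_e(\bP^2,\pm\Omega)$ be the group of birational maps generated by the monomial maps $\GL_2(\Z)$ and by
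\[ E(x,y)=\bigl(x,\;y/(1+x)\bigr). \]
How does $G$ act on the other side of mirror symmetry?

Keating and Ward \cite{KW} answer this with two universal objects. The scheme $U_\univ$ is the union of the open Calabi--Yau surfaces obtained by blowing up the points ``$-1$'' on the boundaries of toric surfaces. The Weinstein manifold $M_\univ$ is the union of the mirror handlebodies. We reprove their two main theorems.

\begin{theorem}[{\cite[Theorem 1.1]{KW}}]\label{thm:aut}
The group of automorphisms of $U_\univ$ over $\C$ is $G$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{KW}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item As a symplectic manifold, $M_\univ$ is $(U_\univ(\C),\im\Omega)$.
\item There is a homomorphism $G\to\Symp_eM_\univ$, $g\mapsto g^\vee$, which remains injective modulo $\Ham_cM_\univ$.
\item There is an $A_\infty$ quasi-equivalence $\perf U_\univ\simeq\cW(M_\univ)$. The class of $g^\vee$ modulo $\Ham_cM_\univ$ has a well-defined action on $\cW(M_\univ)$, and this square commutes up to homotopy:
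\[
\xymatrix{
\perf U_\univ\ar[r]^{g_*}\ar[d]_\simeq&\perf U_\univ\ar[d]^\simeq\\
\cW(M_\univ)\ar[r]^{g^\vee}&\cW(M_\univ).}
\]
\end{enumerate}
\end{theorem}

Here $\Ham_c$ is the group of compactly supported Hamiltonian diffeomorphisms. The group $\Symp_e$ consists of the exact symplectomorphisms in the usual sense: those which change the Liouville form by some $df$. In \cite[\S3.2.2]{KW} the function $f$ is also asked to have compact support. We do not claim this; Remark~\ref{rem:strict} explains why it should not be expected of the maps in \cite{KW} either. Part (1), and the lift of the homomorphism from $\Symp_e/\Ham_c$ to $\Symp_e$, go beyond \cite{KW}.

\subsection{The approach}
Part (1) comes from an explicit Liouville form on $U_\univ$, for which the exceptional curves are co-cores of handles. Part (2) is then immediate: $g^\vee$ is $g$, composed with complex conjugation if $g^*\Omega=-\Omega$.

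For part (3), the co-cores lying over different rays are not joined by Reeb chords. It follows that the wrapped Fukaya category can be glued from affine charts, so that it is the category of perfect complexes on some scheme $X$. A rigidity lemma shows that $G$ acts by automorphisms of $X$, and this action forces $X=U_\univ$.

In \cite{KW} the symplectomorphisms are built from nodal slides. Their relations are checked using Blanc's presentation \cite{Bl} and the pentagon relation of \cite{HK2}. Their action is identified using mirror symmetry for all the surfaces involved \cite{HK1}, mutations of exceptional collections, uniqueness of dg lifts, and the classification of autoequivalences of surfaces. For Theorem~\ref{thm:main} we need only general properties of Viterbo restriction and mirror symmetry for the single surface $uv=1+x$. For Theorem~\ref{thm:aut} we rely, as \cite{KW} does, on the fact that toric models are connected by mutations.

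\subsection{Earlier work}
The handlebodies go back to Shende--Treumann--Williams \cite{STW}. Mirror symmetry for them is due to Hacking--Keating \cite{HK1} and Gammage--Le \cite{GL}. The work closest to ours in method is that of Hu and Shende \cite{HS2} on affine cluster varieties. They use the imaginary part of the holomorphic symplectic form, take the positive real locus as the mirror to $\cO$, and combine a descent theorem with rigidity. Pascaleff \cite{Pa2} treats exact log Calabi--Yau surfaces by Zariski descent. We claim none of these ideas. Our contribution is the identification in part (1), and its use to construct the action of $G$ and to determine the mirror.

\section{Universal objects}

\subsection{The system of open Calabi--Yau surfaces}
Let $T=(\C^*)^2$. For each primitive $n\in\Z^2$, fix monomial coordinates $(x_n,y_n)$, related to $(x,y)$ by $\SL_2(\Z)$, in which the cocharacter $n$ becomes $n_0=(0,1)$. For $n_0$ itself we use $(x,y)$. The toric divisor $D_n=\{y_n=0\}$ has coordinate $x_n$, and its \emph{distinguished point} is $x_n=-1$.

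Let $\xi$ be a finitely supported function from primitive vectors to $\Z_{\ge0}$, and write $\delta_n$ for the indicator function of $n$. Take a toric surface containing the relevant $D_n$, and blow up the distinguished point of (the strict transform of) each $D_n$ exactly $\xi(n)$ times. The complement of the strict transform of the toric boundary is $U_\xi$. We write $U=U_\univ=\bigcup_\xi U_\xi$.

For $j\in\Z$ put
\[
V_{n,j}=\Spec\C[u,v,(uv-1)^{-1}],\qquad u=\frac{(1+x_n)^j}{y_n},\quad v=\frac{y_n}{(1+x_n)^{j-1}} .
\]
Then $uv=1+x_n$ and $V_{n,j}=V_{-n,1-j}$. Let $T_{n,j}$ be the torus with coordinates $x_n$ and $y_n/(1+x_n)^j$, so that $T_{n,0}=T$. Inside $V_{n,j}$ we have $T_{n,j-1}=\{v\ne0\}$ and $T_{n,j}=\{u\neq0\}$. We call the $V_{n,j}$ and $T_{n,j}$ \emph{charts}, and put $V=V_{n_0,1}$.

The usual coordinates on a blow-up show that, if $\xi(n)=j\ge1$, then
\begin{equation}\label{eq:glue}
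U_\xi=U_{\xi-\delta_n}\cup V_{n,j},\qquad U_{\xi-\delta_n}\cap V_{n,j}=T_{n,j-1}.
\end{equation}
So $U_\xi\setminus U_{\xi-\delta_n}$ is the affine line $C_{n,j}=\{v=0\}\subset V_{n,j}$. On $V_{n,j}$ we have $\Omega=du\wedge dv/(uv-1)$, so $\Omega$ is a holomorphic symplectic form on $U$.

The order of a monomial along $C_{n,1}$ is its pairing with $n$. Hence $\cO(U_\xi)^\times=\C^*$ for large $\xi$. The map $\pi_1(T)\to\pi_1(U_\xi)$ is onto and kills the support of $\xi$, so $U$ is simply connected.

\subsection{The universal Weinstein manifold}
Let $\omega=\im\Omega$. On $T$ set
\[ p=-(\log|x|,\log|y|),\qquad q=(-\arg y,\arg x),\qquad\theta_0=p\cdot dq. \]
Then $d\theta_0=\omega$, which identifies $T$ with $T^*T^2$. The positive real locus $L=\R_{>0}^2$ is the cotangent fibre at $q=0$. It is closed in $U$, since every $x_n$ is positive on it.

The handlebody $M_\xi$ of \cite{KW} is obtained from $D^*T^2$ by attaching $\xi(n)$ Weinstein $2$-handles for each $n$. The first is attached along the conormal circle
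\[ \Lambda_n=\{p\in\R_{>0}n,\ \arg x_n=\pi\}\cap\partial D^*T^2, \]
and each later one along the boundary of the previous co-core. (Distinct $\Lambda_n$ lie over distinct directions of $p$, so translating them separately in $T^2$ is a Legendrian isotopy.) The inclusions $M_\xi\subset M_\eta$ are specified up to Weinstein homotopy, and $M_\univ$ is their direct limit.

We now modify $\theta_0$ so that it extends over the curves $C_{n,j}$. Fix three smooth functions:
\begin{itemize}
\item $\chi:\R\to\R_{\ge0}$, with $\chi(\tau)=0$ for $\tau\le0$, $\chi(\tau)\le\tau$ for $\tau\geq0$, and $\chi(\tau)=\tau$ for $\tau\ge1$;
\item $\beta:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$;
\item $\gamma:\R/2\pi\Z\to\R$, odd, with $\gamma'\le1$ and $\gamma(\varphi)=\varphi$ near $0$.
\end{itemize}
Given $n$, write $z=\log(-x_n)=s+i\varphi$ and $\log y_n=-t+i\psi$. Then $\theta_0=s\,d\psi+t\,d\varphi$, and $p=tn+sn'$ for a fixed vector $n'$. For a finite set $F$ of primitive vectors and positive numbers $R=(R_n)_{n\in F}$, define
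\[
\theta_R=\theta_0-\sum_{n\in F}dh_n,\qquad h_n=\chi(t-R_n)\,\beta(s)\,\gamma(\varphi).
\]
The function $h_n$ is supported over the half-strip $B_n=\{|s|\le1,\ t\ge R_n\}$ in the $p$-plane. Assume that these strips are pairwise disjoint. The Liouville field is radial away from them, and over $B_n$ it satisfies
\begin{equation}\label{eq:flow}
\dot s=s,\qquad\dot t=t-\chi(t-R_n)\beta(s)\gamma'(\varphi)\ge R_n.
\end{equation}
Once $R_n$ exceeds a threshold depending only on $n$, we have $|p|>1$ on $B_n$, and $p\cdot\dot p=\dot t\,(p\cdot n)+s\,(p\cdot n')>0$ there. Call $R$ \emph{admissible} if the strips are disjoint and these thresholds are met. Increasing the $R_n$ preserves admissibility, so the admissible $R$ form a contractible set. Call $R$ \emph{separated} if in addition the $B_n$ lie in pairwise disjoint open convex cones around the rays $\R_{>0}n$. This holds when all the $R_n$ are large.

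\begin{proposition}\label{prop:finite}
Let $F$ contain the support of $\xi$, and let $R$ be admissible. Then $\theta_R$ extends to $U_\xi$, vanishes on $L$ and on the curves $C_{n,j}$, and makes $U_\xi$ the completion of a Weinstein domain. If $\xi(n)=j\geq 1$, then $U_\xi$ is obtained from $U_{\xi-\delta_n}$ by attaching one handle, with co-core $C_{n,j}$. These domains and their inclusions are Weinstein homotopic to the $M_\xi$ and their inclusions.
\end{proposition}

\begin{proof}
On $L$ we have $\varphi=\pi$ and so $h_n=0$. Hence $\theta_R|_L=0$. Near $C_{n,j}$ both $z$ and $y_n$ are small, so
\[ \theta_R=s\,d\psi-\varphi\,dt+R_n\,d\varphi=\im(z\,d\log y_n+R_n\,dz). \]
The functions $\tilde u=z^j/y_n$ and $\tilde v=y_n/z^{j-1}$ are unit multiples of $u$ and $v$ there. In these coordinates $\Omega=d\tilde u\wedge d\tilde v$ and
\[ \theta_R=\im\bigl((R_n+j)\,\tilde u\,d\tilde v+(R_n+j-1)\,\tilde v\,d\tilde u\bigr). \]
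So $\theta_R$ extends smoothly and vanishes on $C_{n,j}$. Its Liouville field is
\[ \dot{\tilde u}=(R_n+j)\,\tilde u,\qquad\dot{\tilde v}=-(R_n+j-1)\,\tilde v. \]
This is the linear model of a Weinstein $2$-handle, with unstable manifold $C_{n,j}$. The flow is complete on each $C_{n,j}$. It is complete on $T$ because $\dot p$ grows at most linearly in $p$. As $|p|$ increases along it, $T$ is the completion of $D^*T^2=\{|p|\le1\}$.

Suppose inductively that $U_{\xi-\delta_n}$ is the completion of a Weinstein domain $K$. The trajectories converging to the new zero $\tilde u=\tilde v=0$ leave every compact subset of $U_{\xi-\delta_n}$. So each crosses $\partial K$ exactly once, and together they cut out a Legendrian circle. The union of $K$ with a suitable thin neighbourhood of the stable disc is a Weinstein domain, obtained by attaching a handle along this circle \cite[Chapter 11]{CE}. Its forward orbit contains $U_{\xi-\delta_n}$ and the unstable manifold $C_{n,j}$, so it is all of $U_\xi$.

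For $j\geq2$ the stable manifold is $C_{n,j-1}$, up to adding and removing a point. For $j=1$ and separated $R$, the half-cylinder $\{s=\varphi=0,\ t>0\}$ is invariant and flows to the new zero, so the attaching circle is $\Lambda_n$. Thus separated $R$ give exactly the handlebodies $M_\xi$. For general $R$, increasing the $R_n$ gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
List the primitive vectors as $n_1,n_2,\dots$, and put $\xi_k=k(\delta_{n_1}+\dots+\delta_{n_k})$. We choose inductively a number $R_{n_k}$, giving a form $\theta_k$ with $F=\{n_1,\dots,n_k\}$, and a Weinstein domain $K_k$ with completion $(U_{\xi_k},\theta_k)$.

Since $K_{k-1}$ is compact, $p(K_{k-1}\cap T)$ lies in the union of a bounded set and the earlier strips. For large $R_{n_k}$ the new strip misses this union, so $\theta_k=\theta_{k-1}$ on $K_{k-1}$. Attach the new handles to $K_{k-1}$ as in Proposition~\ref{prop:finite}, and apply the Liouville flow to get $K_k$. By flowing for long enough we ensure that $K_k$ contains the time-one image of $K_{k-1}$, and that the $K_k$ exhaust $U$.

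The forms $\theta_k$ then stabilise to a complete Weinstein structure $\theta$ on $(U,\omega)$. By Proposition~\ref{prop:finite}, the inclusions $K_{k-1}\subset K_k$ are Weinstein homotopic to $M_{\xi_{k-1}}\subset M_{\xi_k}$. The homotopies for different $k$ are compatible, because the set of admissible $R$ is contractible. So $(U,\theta)$ is the direct limit $M_\univ$.
\end{proof}

From now on we identify $M_\univ$ with $(U,\theta)$. Each $\theta_R$ differs from $\theta$ by an exact form on $U_\xi$, since it does so on $T$ and $H^1(U_\xi;\R)\to H^1(T;\R)$ is injective.

\subsection{Wrapped Fukaya categories: review}
Categories are $\C$-linear, $\Z$-graded, pretriangulated and split-closed, and so are their quotients. (See Remark~\ref{rem:tw} for twisted complexes.) The form $\Omega$ reduces the structure group of $U$ to $\SL_2(\C)$. This gives a grading, which is unique as $H^1(U;\Z)=0$, and which is the standard one on $T^*T^2$.

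Call an open set $Q\subset U$ \emph{Weinstein} if, after changing $\theta|_Q$ by an exact form, $Q$ is the completion of a Weinstein domain. Given Weinstein opens $Q\subset Q'$, choose such domains $K\subset\operatorname{int}K'$. Change the Liouville form of $K'$ by an exact form supported in its interior, so that it extends that of $K$. Viterbo restriction \cite{GPS} then gives a functor $\cW(Q')\to\cW(Q)$. We use three general facts.

\begin{itemize}
\item[(W1)] Restriction is transitive up to isomorphism, and is an equivalence when $Q=Q'$ \cite[\S\S2--3]{HS1}. So $\cW(Q)$ does not depend on the Liouville form. A graded exact symplectomorphism $f$ of $U$ gives equivalences $\cW(Q)\to\cW(f(Q))$, compatibly with restriction and composition.
\item[(W2)] Let $P\subset Q'$ be a properly embedded Lagrangian brane, with $P\cap Q$ connected, on which both Liouville forms vanish. Then $P$ restricts to $P\cap Q$ \cite{AS}, \cite[\S2]{Sy}.
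\item[(W3)] If $Q'$ is obtained from $Q$ by attaching a critical handle, then restriction is the quotient by its co-core \cite[``Viterbo restriction'']{GPS}.
\end{itemize}

Following \cite{KW}, $\cW(M_\univ)$ is the inverse limit of the categories $\cW(M_\xi)=\cW(U_\xi)$ under restriction. We take the homotopy limit along a cofinal sequence.

We also need the two smallest cases of mirror symmetry. For $T=T^*T^2$, the cotangent fibre $L$ generates, and
\begin{equation}\label{eq:torus}
HW^*(L,L)=\C[\pi_1(T^2)],
\end{equation}
in degree zero, with one chord in each homotopy class \cite{Ab}. By Proposition~\ref{prop:finite}, $V$ is the completion of $D^*T^2$ with one handle attached along $\Lambda_{n_0}$.

\begin{theorem}\label{thm:one}
There is an equivalence $\cW(V)\simeq\perf\Spec\C[u,v,(uv-1)^{-1}]$ which takes the cotangent fibre $L$ to $\cO$, and the co-core to a shift of $\cO_{\{v=0\}}$.
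\end{theorem}

This is the case of one interior blow-up in \cite[Theorem 1.1]{HK1}; the two Lagrangians are identified in \S5.2 and \S6.2 there. See also \cite{Pa1,GL}.

Finally, we use the following standard facts about smooth schemes of finite type. Restriction to the complement of a closed set $Z$ is the quotient by the subcategory $\perf_Z$ of complexes supported on $Z$, and $\perf$ satisfies Zariski descent \cite{TT}. A functor between the perfect complexes of affine schemes which takes $\cO$ to $\cO$ is pullback along a unique morphism. The natural automorphisms of restriction to an open subvariety are the units on that subvariety.

\section{The mirror to $\Bir_e(\bP^2,\pm\Omega)$}

\subsection{Birational transformations of $\bP^2$}
For $n=(a,b)$ put $E_*n=(a,\,b-\min(a,0))$. Let $S(x,y)=(x,xy)$.

\begin{lemma}\label{lem:action}
Each $A\in\GL_2(\Z)$ is an isomorphism $U_\xi\to U_{A\xi}$, where $(A\xi)(An)=\xi(n)$. If $\xi(n_0)\ge1$, then $E$ is an isomorphism $U_\xi\to U_{E\xi}$, where
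\[ (E\xi)(\pm n_0)=\xi(\pm n_0)\mp1,\qquad(E\xi)(E_*n)=\xi(n)\quad\text{for }n\ne\pm n_0 . \]
\end{lemma}

\begin{proof}
The first claim holds because $x_{An}\circ A=x_n^{\pm1}$. For the second, note that $E$ maps $V_{n_0,j+1}$ to $V_{n_0,j}$ and $T_{n_0,j+1}$ to $T_{n_0,j}$. The part of $U_\xi$ where $x\in\C^*$ is the union of the $V_{n_0,j}$ with $1-\xi(-n_0)\le j\le\xi(n_0)$, so the claim holds there.

Now let $n=(a,b)$ with $a>0$. Then $1+x$ equals $1$ on $D_n$. So $E$ is an automorphism of a neighbourhood of $D_n$ which fixes $D_n$ pointwise, and it lifts to the iterated blow-ups. For $a<0$, the same argument applies to $SE(x,y)=(x,y/(1+x^{-1}))$.
\end{proof}

The map $E^{-1}$ is conjugate to $E$ by $(x,y)\mapsto(x,y^{-1})$, so every $g\in G$ is a product of linear maps and copies of $E$. Thus $G$ acts on $U$, and for large $\xi$ we have $g(U_\xi)=U_{g\xi}$ for some $g\xi$.

Write $E_n$ for the map $E$ in the coordinates $(x_n,y_n)$. The element $\sigma(x,y)=(x,(1+x)/y)$ of $G$ exchanges $u$ and $v$ on $V$. Using $\sigma$ and the $E_n$, we see that each inclusion $T_{n,j-1}\subset V_{n,j}$ or $T_{n,j}\subset V_{n,j}$ is a $G$-translate of $T\subset V$.

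We regard the exceptional curve over any point of $D_n$ as a valuation of $\C(x,y)$. We record two observations.
\begin{itemize}
\item[(i)] If $n=(a,b)$ with $a>0$, then $E$ fixes the exceptional curve over every point of $D_n$. This was shown in the proof above.
\item[(ii)] Let $n,m$ be a basis of $\Z^2$. An automorphism of $T$ which fixes an exceptional curve over $D_n$ and one over $D_m$ is the identity. Indeed, its linear part fixes $n$ and $m$, so it is a translation, and this translation preserves $x_n$ and $x_m$.
\end{itemize}

The next proof uses a theorem of Lutz \cite[Corollary 5.6]{Lu}; see also \cite{HK1}. It says that any two volume-preserving torus charts in the interior of a Looijenga pair are joined by a chain of torus charts in that interior, in which consecutive ones differ by a mutation. A mutation of $T$ is a torus with coordinates $(x_n,\,y_n/P(x_n))$, for some $n$ and some polynomial $P$. Theorem~\ref{thm:main} does not depend on this result.

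\begin{proof}[Proof of Theorem \ref{thm:aut}]
Let $f\in\Aut U$. Units on $U$ are constant, so $f^*\Omega$ is a constant multiple of $\Omega$. Comparing double residues shows that the constant is $\pm1$, and composing with a reflection we may assume it is $1$. The tori $T$ and $f(T)$ lie in a common $U_\xi$, so they are joined by mutations inside $U$.

Suppose that a mutation $T'$ of $T$ lies in $U$. A root $c\ne0$ of $P$ gives a curve $\{x_n=c\}$ in $T'$, whose valuation is centred at the point $x_n=c$ of $D_n$. This is a curve of $U$, so $c=-1$. Hence $T'=T_{n,j}=E_n^{-j}(T)$ for some $j$. By induction along the chain, $f(T)=g(T)$ for some $g\in G$.

After changing $g$ by a linear map, $g^{-1}f$ is a translation of $T$. It extends to $U$, so it fixes every distinguished point. By (ii) it is the identity.
\end{proof}

\subsection{Mirror symplectomorphisms}
Complex conjugation $c$ acts on $U$. It commutes with $G$, preserves every $U_\xi$ and every chart, and satisfies $c^*\omega=-\omega$. Define
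\[
g^\vee=\begin{cases}g&\text{if }g^*\Omega=\Omega,\\ g\circ c&\text{if }g^*\Omega=-\Omega.\end{cases}
\]

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The map $g\mapsto g^\vee$ is a homomorphism to the symplectomorphisms of $(U,\omega)$. These are all exact, as $U$ is simply connected. If $g^\vee$ has compact support, then it is the identity, because it is real analytic. In that case it is holomorphic, so $g=g^\vee=\mathrm{id}$.
\end{proof}

For $A\in\GL_2(\Z)$, the map $A^\vee$ is the cotangent lift $(p,q)\mapsto(Ap,(A^{T})^{-1}q)$. The generators of $G$ are subtraction-free, so every $g^\vee$ preserves $L$. We grade $g^\vee$ so that it fixes $L$ as a brane. The Liouville forms used below are the $\theta_R$ and their $G$-translates, which all vanish on $L$. So by (W2), all our restriction functors, and all the functors $g^\vee$, take $L$ to $L$.

\begin{remark}\label{rem:strict}
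An exact symplectomorphism is called \emph{strict} if it preserves the Liouville form outside a compact set. In \cite{KW} strictness is checked on each $M_\xi$, but it need not pass to the limit. In the almost-toric model used there, the mirror of $E$ moves each node on the line $p_1=0$ to the next one, and is the identity over $\{p_1\ge\epsilon\}$. Suppose that near this line the Liouville form is invariant under the circle action generated by $p_1$, as $p\cdot dq$ is. Then the Liouville flow rescales $p_1$. A strict map commutes with the flow outside some Liouville subdomain, so there it would also be the identity for $0<p_1\le\epsilon$. By continuity it would fix all but finitely many of those nodes. For such a form the map is therefore not strict, which is why we use the usual notion of exactness.
\end{remark}

\subsection{Descent}

\begin{proposition}\label{prop:descent}
If $\xi(n)=j\ge1$, the following square of restriction functors is homotopy cartesian:
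\[
\xymatrix{
\cW(U_\xi)\ar[r]\ar[d]&\cW(V_{n,j})\ar[d]\\
\cW(U_{\xi-\delta_n})\ar[r]&\cW(T_{n,j-1}).}
\]
\end{proposition}

\begin{proof}
Applying $E_n^{j-1}$, we may assume that $j=1$, so that $V_{n,j}=U_{\delta_n}$. Use $\theta_R$ with $R$ separated, and put $C=C_{n,1}$. By (W3), all four functors are quotients. Let $\cA$ and $\cB$ be the kernels of restriction from $U_\xi$ to $U_{\xi-\delta_n}$ and to $U_{\delta_n}$. Then $\cA$ is split-generated by $C$. By (W2) and (W3), $\cW(T)$ is the quotient by $\cA$ and $\cB$ together.

\emph{Step 1: co-cores over different rays are orthogonal.} Let $\delta_n\le\eta\le\xi$, and let $C'=C_{m,\eta(m)}$ with $m\ne n$ and $\eta(m)\geq1$. Let $N\subset U_\eta$ be the union of $C$ and the preimage of the open cone containing $B_n$. This open set is invariant under the Liouville flow, by \eqref{eq:flow}. It is also invariant under rotation of $y_n$, which preserves $\theta_R|_N$, and $\theta_R(\partial_\psi)=s$ on $N$.

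The set $N\cap\{s=0\}$ is closed in the complement of the zero section. So it defines a compact subset $\Sigma$ of the ideal contact boundary of $U_\eta$. By averaging, choose a contact form $\lambda$ which is rotation invariant near $\Sigma$. Its Reeb flow preserves $\lambda(\partial_\psi)$ there, and hence preserves $\Sigma$. Now $\Sigma$ contains the boundary of $C$ and misses that of $C'$. So the disjoint Lagrangians $C$ and $C'$ are not joined by Reeb chords, and $HW^*(C,C')=HW^*(C',C)=0$ in $U_\eta$.

\emph{Step 2: $\cA$ and $\cB$ are mutually orthogonal.} Pass from $U_\xi$ to $U_{\delta_n}$ by removing one such co-core $C'$ at a time. Each step takes $C$ to $C$, and is the quotient by an object orthogonal to $C$ on both sides. So it does not change morphisms to or from $C$. An object of $\cB$ eventually becomes zero, so it is orthogonal to $C$ on both sides.

\emph{Step 3: gluing.} This is a standard Mayer--Vietoris argument (compare \cite[\S5]{Ro}). In the ind-completion of $\cW(U_\xi)$, let $\Gamma_\cA\to\mathrm{id}\to\ell_\cA$ be the localisation triangle of $\cA$. Use similar notation for $\cB$, and for the subcategory $\cA\cB$ which the two generate. Orthogonality gives
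\[ \Gamma_{\cA\cB}=\Gamma_\cA\oplus\Gamma_\cB,\qquad\ell_{\cA\cB}=\ell_\cA\ell_\cB=\ell_\cB\ell_\cA. \]
So $P\cong\ell_\cA P\times_{\ell_{\cA\cB}P}\ell_\cB P$ for every $P$, and the functor to the fibre product is fully faithful. Conversely, take objects $P_\cA,P_\cB$ of the two quotients with an isomorphism $\ell_\cB P_\cA\cong\ell_\cA P_\cB$. Their fibre product $P$ has $\ell_\cA P=P_\cA$ and $\ell_\cB P=P_\cB$. It is compact, since $\Hom(P,-)$ is a finite limit of functors which preserve direct sums. So it lies in $\cW(U_\xi)$.
\end{proof}

For a chart $Q$, let $X(Q)=\Spec HW^0(L,L)$, computed in $Q$. By Theorem~\ref{thm:one}, (W3) and the action of $G$, we have equivalences $\cW(Q)\simeq\perf X(Q)$ taking $L$ to $\cO$. For the same reasons, restriction from $V_{n,j}$ to $T_{n,j-1}$ or $T_{n,j}$ is pullback along an open immersion, isomorphic to $\{v\ne0\}\subset V$.

Glue the $X(Q)$ along these immersions, following the pattern \eqref{eq:glue}. This gives smooth irreducible schemes $X_\xi$, with union $X$. We do not yet know that they are separated, and we will not need to.

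\begin{proposition}\label{prop:hms}
There are equivalences $\Phi_\xi:\cW(U_\xi)\to\perf X_\xi$ which take $L$ to $\cO$. Up to isomorphism, they commute with restriction to smaller $\xi$ and to charts.
\end{proposition}

\begin{proof}
Choose a cofinal sequence $0=\eta_0<\eta_1<\cdots$ which adds one $\delta_n$ at a time. By Proposition~\ref{prop:descent} and Zariski descent, $\Phi_{\eta_{k-1}}$ and the equivalence for the new chart glue to an equivalence $\Phi_{\eta_k}$. The image of $L$ is a line bundle which is trivial on both pieces. After tensoring with its inverse, $L$ goes to $\cO$.

Now let $\xi\le\eta_k$. By Proposition~\ref{prop:descent}, an object of $\cW(U_\xi)$ is zero exactly when it is zero on each chart in $U_\xi$. So $\Phi_{\eta_k}$ matches the kernels of restriction to $U_\xi$ and to $X_\xi$. Both restrictions are quotients, so $\Phi_{\eta_k}$ descends to an equivalence $\Phi_\xi$. The universal property of quotients gives independence of $k$ and the stated compatibilities.
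\end{proof}

\subsection{Mirror symmetry}
It remains to show that $G$ acts geometrically on $X$, and to identify $X$.

\begin{lemma}\label{lem:rigid}
Let $Y,Y'$ be smooth schemes of finite type, with closed subsets $C,C'$ and complements $Y_\circ,Y'_\circ$. Suppose that $C$ lies in an affine open set $Q$ with $Q\cap Y_\circ$ affine. Let $\Psi:\perf Y\to\perf Y'$ be an equivalence with $\Psi(\cO)\cong\cO$, which descends to $f_*$ for an isomorphism $f:Y_\circ\to Y'_\circ$. Then $f$ extends to an isomorphism $Y\to Y'$, and $\Psi\cong f_*$.
\end{lemma}

\begin{proof}
The functor $\Psi$ takes $\perf_C$ onto $\perf_{C'}$. A complex has support disjoint from $C$ exactly when it is right orthogonal to $\perf_C$, as one sees by testing against skyscraper sheaves. So $\Psi$ matches complexes supported away from $C$ with those supported away from $C'$, and it moves their supports by $f$.

Let $Z=Y\setminus Q$. Applying this to $\cO_Z$ shows that $f(Z)$ is closed in $Y'$, and then $\Psi$ takes $\perf_Z$ onto $\perf_{f(Z)}$. Hence $\Psi$ descends to an equivalence $\perf Q\to\perf Q'$ preserving $\cO$, where $Q'=Y'\setminus f(Z)$. It follows that pullback along $Q'\to\Spec\cO(Q')$ is an equivalence on perfect complexes. This morphism is then an isomorphism, since a Noetherian scheme is recovered from its tensor category of perfect complexes \cite{Ba}.

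So $Q'$ is affine, and on $Q$ the functor $\Psi$ is pushforward by an isomorphism $Q\to Q'$. This agrees with $f$ on $Q\cap Y_\circ$, so it extends $f$. Now $f_*^{-1}\Psi$ is isomorphic to the identity on both $Y_\circ$ and $Q$. The two isomorphisms differ by a unit on $Q\cap Y_\circ$, so $f_*^{-1}\Psi$ is the tensor product with a line bundle. That line bundle is trivial because $\Psi(\cO)\cong\cO$.
\end{proof}

\begin{proposition}\label{prop:geometric}
There is a homomorphism $\alpha:G\to\Aut X$ such that, for each $g$ and all large $\xi$, we have $\alpha(g)(X_\xi)=X_{g\xi}$ and $\Phi_{g\xi}\circ g^\vee\cong\alpha(g)_*\circ\Phi_\xi$. If $g$ is linear this holds for all $\xi$, and if $g=E$ it holds for all $\xi\ge\delta_{n_0}$.
\end{proposition}

\begin{proof}
Let $g$ be linear or equal to $E$, and put $\Psi_\xi=\Phi_{g\xi}\,g^\vee\,\Phi_\xi^{-1}$. These equivalences preserve $\cO$ and commute with restriction. Start with $\xi=0$ if $g$ is linear, and with $\xi=\delta_{n_0}$ if $g=E$. Then $X_\xi$ and $X_{g\xi}$ are affine, so $\Psi_\xi$ is pushforward by an isomorphism.

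Passing from $\xi$ to $\xi+\delta_n$ adds a closed curve to $X_\xi$. This curve lies in an affine chart which meets $X_\xi$ in a torus. So Lemma~\ref{lem:rigid} extends the isomorphism, one curve at a time, to an automorphism $\alpha(g)$ of $X$.

For general $g$, compose along a word in the generators. An isomorphism is determined by its effect on skyscraper sheaves, so $\alpha(g)$ does not depend on the word, and $\alpha$ is a homomorphism.
\end{proof}

By (W1), if $g$ takes a chart $Q$ to a chart $Q'$, then $\alpha(g)$ takes $X(Q)$ to $X(Q')$, by the map which $g^\vee$ induces on $HW^0(L,L)$.

\begin{proposition}\label{prop:identify}
There is an isomorphism $X\cong U$ which takes each $X_\xi$ to $U_\xi$, and under which $\alpha(g)=g$ for all $g\in G$.
\end{proposition}

\begin{proof}
\emph{Coordinates.} The cotangent lift $A^\vee$ permutes the chords in \eqref{eq:torus} by $(A^T)^{-1}$. So we can identify $X(T)$ with $T$ in such a way that each $\alpha(A)$ is $A$ composed with a translation.

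By Theorem~\ref{thm:one}, $X(V)$ is obtained from $X(T)$ by adding the exceptional curve over a point of some toric divisor. The shear $S$ preserves $T$ and $V$, so this divisor is $D_{\pm n_0}$. Composing our identification with inversion if necessary, we may assume that it is $D_{n_0}$. Applying the $\alpha(A)$, we find that
\[ \check C_n=X(V_{n,1})\setminus X(T) \]
is the exceptional curve over a point of $D_n$, for every $n$. Translate the identification so that this is the distinguished point for $n=(0,1)$ and for $n=(1,0)$. Then $X(V)=V$, and each $\alpha(g)$ is a birational map of $T$.

\emph{The element $E$.} The units on $V$ are the multiples of powers of $x$. So an automorphism of $V$ preserves $\{uv=0\}$, which is the only reducible fibre of $x$. Applied to $\alpha(\sigma)$, this shows that $X(T_{n_0,1})$ is either $T$ or $T_{n_0,1}$. Since $\alpha(E)$ maps $X(T_{n_0,1})$ isomorphically to $T$, we get
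\[ \alpha(E)=a\circ E^\epsilon,\qquad a\in\Aut T,\quad\epsilon\in\{0,1\}. \]
By Proposition~\ref{prop:geometric}, $\alpha(E)$ takes $\check C_n$ to $\check C_{E_*n}$ for $n\ne\pm n_0$. In particular it fixes $\check C_{(1,0)}$ and $\check C_{(1,1)}$. So does $E$, by (i), and hence $a=\mathrm{id}$ by (ii). As $\alpha(E)$ moves $\check C_{(-1,0)}$ to $\check C_{(-1,1)}$, it is not the identity. Therefore $\alpha(E)=E$.

\emph{Linear maps.} Let $\tau(x,y)=(y,x)$. Both $\tau$ and $\alpha(\tau)$ exchange $\check C_{(1,0)}$ and $\check C_{(0,1)}$, so $\alpha(\tau)=\tau$ by (ii). Let $\iota(x,y)=(x^{-1},y)$. As $\alpha(\iota)$ fixes $\check C_{(0,1)}$, it differs from $\iota$ by a rescaling of $y$. Such rescalings commute with $\iota$ and $E$. The identity $S=E^{-1}\iota E\iota^{-1}$ therefore gives $\alpha(S)=S$. Since $S$ and $\tau$ generate $\GL_2(\Z)$, we conclude that $\alpha(g)=g$ for all $g$.

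\emph{Charts.} Every chart $Q$ is a $G$-translate of $T$ or $V$. Hence $X(Q)$ and $Q$ have the same coordinate ring inside $\C(x,y)$. The schemes $X_\xi$ and $U_\xi$ are glued from these charts in the same pattern, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Fix a cofinal sequence $\xi_k$ with $\cO(U_{\xi_k})^\times=\C^*$. Propositions~\ref{prop:hms} and~\ref{prop:identify} give an equivalence of towers. By Zariski descent,
\[ \cW(M_\univ)=\varprojlim_k\cW(U_{\xi_k})\simeq\varprojlim_k\perf U_{\xi_k}\simeq\perf U_\univ. \]

Given $g$, choose for each $k$ a large $l$, increasing with $k$, such that $U_{\xi_k}\subset g(U_{\xi_l})$. The action of $g^\vee$ on the limit is given by the functors
\[ \cW(U_{\xi_l})\xrightarrow{\ g^\vee\ }\cW(g(U_{\xi_l}))\longrightarrow\cW(U_{\xi_k}), \]
together with the homotopies from (W1) which make them a map of towers. By Propositions~\ref{prop:geometric} and~\ref{prop:identify}, the $k$th functor is isomorphic to $g_*$ followed by restriction.

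The natural automorphisms of that functor are the units $\cO(U_{\xi_k})^\times=\C^*$. So we can rescale the isomorphisms, one $k$ after another, to make them compatible with the homotopies in the two maps of towers. The induced functor on the limit is therefore isomorphic to $g_*$, whatever choices were made.

Finally, a compactly supported Hamiltonian isotopy is supported in $U_{\xi_l}$ for large $l$, and acts trivially on $\cW(U_{\xi_l})$. Changing $g^\vee$ by such an isotopy does not change the displayed functors up to isomorphism. By the previous paragraph, it does not change the action on $\cW(M_\univ)$.
\end{proof}

\begin{remark}\label{rem:tw}
The paper \cite{KW} works with twisted complexes and does not take split-closures. This gives the same categories. By Thomason's theorem on dense subcategories \cite{Th}, it suffices to show that twisted complexes generate $K_0(U_\xi)$. For $\xi=0$ this group is generated by $\cO=\Phi_0(L)$. If $\xi(n)=j\geq1$, the kernel of $K_0(U_\xi)\to K_0(U_{\xi-\delta_n})$ is generated by $\cO_{C_{n,j}}$. Up to shift, this sheaf corresponds to the co-core, by (W2) and Theorem~\ref{thm:one}. The quotient in (W3) is already essentially surjective on twisted complexes \cite{GPS}, so the claim follows by induction.
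\end{remark}

\begin{thebibliography}{STW}

\bibitem[Ab]{Ab} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. 10 (2012); \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. 228 (2011).

\bibitem[AS]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem[Ba]{Ba} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005).

\bibitem[Bl]{Bl} J.~Blanc, \emph{Symplectic birational transformations of the plane}, Osaka J. Math. 50 (2013).

\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[GL]{GL} B.~Gammage and I.~Le, \emph{Mirror symmetry for truncated cluster varieties}, SIGMA 18 (2022), 055.

\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

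\bibitem[HK1]{HK1} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix by W.~Lutz, Geom. Topol. 26 (2022).

\bibitem[HK2]{HK2} P.~Hacking and A.~Keating, \emph{Symplectomorphisms of some Weinstein 4-manifolds}, arXiv:2112.06797.

\bibitem[HS1]{HS1} M.~Hu and V.~Shende, \emph{Symplectomorphism invariance of the wrapped Fukaya category}, arXiv:2610.37808.

\bibitem[HS2]{HS2} M.~Hu and V.~Shende, \emph{On sinks and mirrors}, arXiv:2611.11660.

\bibitem[KW]{KW} A.~Keating and A.~Ward, \emph{A universal mirror for $(\bP^2,\Omega)$ as a birational object}, arXiv preprint, August 2024.

\bibitem[Lu]{Lu} W.~Lutz, \emph{Mirrors to del Pezzo surfaces and the classification of $T$-polygons}, arXiv:2112.08246.

\bibitem[Pa1]{Pa1} J.~Pascaleff, \emph{Floer cohomology in the mirror of the projective plane and a binodal cubic curve}, Duke Math. J. 163 (2014).

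\bibitem[Pa2]{Pa2} J.~Pascaleff, \emph{Examples of homological mirror symmetry via Zariski descent}, arXiv:2611.14310.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\bibitem[STW]{STW} V.~Shende, D.~Treumann and H.~Williams, \emph{On the combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

\bibitem[Sy]{Sy} Z.~Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya categories}, arXiv:1908.02317.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
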